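# Sharp energy threshold and finite-time collapse of solitary waves in singular deformations of $SO(N)$ invariant scalar field theory models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time evolution of kinks in (1+1)-dimensional scalar field theories with potential $f(|\phi|)+g(\phi/|\phi|)/|\phi|^2$ and $N\ge2$ components. The singularity at the origin has been regarded as a topological obstruction to kink decay. We prove that it is a barrier of finite height, and we compute the height in every sector. Below an explicit energy $E_*$ all solutions are global, and for $N=2$ all families of kinks avoiding the origin are nonlinearly stable. At energy $E_*$ or arbitrarily close to it, depending on the sector, an angular kink can shrink to a point in finite time $T$, with width proportional to $(T-t)^2$.

## 1 Introduction

Kinks model interfaces and domain walls, and they usually owe their persistence to topology [1]. In a theory with several scalar fields,
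$$
\phi_{tt}-\phi_{xx}+\nabla U(\phi)=0,\qquad \phi:\mathbb R^{1,1}\to\mathbb R^N, \tag{1}
$$
a singular point of $U$ makes a hole in the internal space and so appears to create new topological sectors.

Alonso Izquierdo and Mateos Guilarte [2] explored this mechanism for $N=2$ in the Type II Liouville models
$$
U(\phi)=f(R)+\frac{g(\omega)}{R^2},\qquad R=|\phi|,\quad \omega=\frac{\phi}{R}. \tag{2}
$$
They found the kinks by quadratures and treated four models, called A1, B1, A2 and B2, in detail. From static arguments they concluded that kinks winding around the origin are stable. They also concluded that a kink through the origin cannot be deformed at finite energy into one that avoids it.

Later work has produced kinks protected by the topology of a torus [3], further explicit kink families [4, 5], and static weak solutions with singular couplings [6]. The geometrically constrained kinks of Bazeia, Liao and Marques [7] have a static structure like that of (2), and their collisions have been simulated for a regular coupling [8]. For one field with a smooth potential, orbital and asymptotic stability theorems are available [9, 10, 11]. To our knowledge, it has not been determined whether solutions of (1)–(2) exist for all time, or whether they respect the sectors created by the singularity.

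The goal of this work is to answer both questions, for general $f$ and $g$ and every $N\ge2$, without assuming integrability. Each sector has an explicit threshold energy $E_*$. Below it, the field stays away from the origin forever. In every sector with non-trivial angular charge the threshold is sharp: there are solutions in which the whole energy of an angular kink concentrates at one point in finite time. In all four models of [2] this happens at energy exactly $E_*$.

Collapse is possible because, for $f=0$, the scaling $\phi\mapsto\lambda\phi(t/\lambda^2,x/\lambda^2)$ preserves both the equation and the energy. The models are thus energy-critical, like wave maps in two space dimensions, for which collapse is well known [12, 13]. The closest analogues of our results are the threshold wave map of Rodriguez [14] and the wave maps with prescribed radiation of Jendrej, Lawrie and Rodriguez [15]. We borrow the strategy of solving away from the singular time [16] and of correcting the energy by a virial term [17, 18]. In the present models an exact splitting of the energy takes the place of linearization about the kink.

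The paper is organized as follows. Section 2 describes the models, their kinks and the splitting. Section 3 treats energies below the threshold, and Section 4 constructs the collapsing solutions. Sections 5 and 6 apply the results to the four models of [2].

## 2 Generalities

We assume the following throughout.

- The function $f\ge0$ is smooth on $[0,\infty)$. Its zeroes $0<a_1<\dots<a_m$ are non-degenerate, and $F(R)=\int_0^R\sqrt{2f}$ tends to infinity with $R$.
- The function $g\ge0$ is smooth on $S^{N-1}$. It has at least one zero, and its Hessian is positive definite at every zero.

We regard $\omega$ as taking values in the universal cover of $S^{N-1}$. For $N=2$ this is the line of the polar angle $\theta$, so winding numbers are recorded. Besides the Riemannian distance, written $\operatorname{dist}$, we use the Jacobi distance
$$
d(z,z')=\inf\int\sqrt{2g(\Omega)}\,|\Omega'|\,ds,
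$$
where the infimum is over paths from $z$ to $z'$.

A *sector* is specified by zeroes $a_\pm$ of $f$ and zeroes $z_\pm$ of $g$. Its *configurations* are the continuous, nowhere vanishing fields with $(R,\omega)\to(a_\pm,z_\pm)$ as $x\to\pm\infty$ and $\phi-a_\pm z_\pm\in H^1(\mathbb R_\pm)$. To a sector we attach the energies
$$
M=d(z_-,z_+),\qquad E_0=|F(a_+)-F(a_-)|+M,\qquad E_*=F(a_-)+F(a_+)+M. \tag{3}
$$

A *solution* is a curve of configurations that satisfies (1), with $(\phi,\phi_t)$ continuous in the $H^1\times L^2$ distance. In polar form (1) reads
$$
\begin{aligned}
&R_{tt}-R_{xx}+f'(R)=S,\qquad S=R\left(|\omega_t|^2-|\omega_x|^2\right)+\frac{2g}{R^3},\\
&D_t(R^2\omega_t)-D_x(R^2\omega_x)=-\frac{\nabla g}{R^2},
\end{aligned} \tag{4}
$$
where $D$ is the covariant derivative on the sphere.

Since $U$ is smooth away from the origin, d'Alembert's formula and the contraction principle give the usual local theory. Solutions are unique, propagate with speed at most one, and conserve the energy
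$$
E=\int\left(\tfrac12|\phi_t|^2+\tfrac12|\phi_x|^2+U\right)dx.
$$
They exist for a time depending only on $E$, $\inf R$ and $\sup R$. If $\phi_t$ and $\phi_x$ are initially bounded, the solution is Lipschitz. The local conservation laws used below then hold in the sense of distributions, as one sees by mollifying the data.

Write $V_h[u]=\int\left(\frac12|u'|^2+h(u)\right)$. Bogomolny's inequality [19] gives $V_g[\Omega]\ge M$ for curves from $z_-$ to $z_+$, and reparametrizing paths shows that $M$ is the infimum.

For any configuration, put
$$
s(x)=\int_0^x\frac{dy}{R(y)^2},\qquad \omega(x)=\Omega(s(x)).
$$
This coordinate was used in [2, 7] to integrate first-order equations. We apply it to arbitrary fields.

**Proposition 1.** *The energy of every configuration splits as*
$$
E=\tfrac12\|\phi_t\|_2^2+V_f[R]+V_g[\Omega]. \tag{5}
$$
*The static solutions are exactly the fields $R(x)\,\Omega(s(x))$ in which $R$ and $\Omega$ are finite-energy solutions, possibly constant, of the uncoupled equations $R''=f'(R)$ and $D_s\Omega'=\nabla g(\Omega)$.*

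*Proof.* Formula (5) is the change of variables $ds=dx/R^2$. For a static field, the angular equation in (4) becomes $D_s\Omega'=\nabla g$. Its first integral $\frac12|\Omega'|^2-g$ vanishes because the energy is finite. Since $S=-2R^{-3}(\frac12|\Omega'|^2-g)$, the radial equation reduces to $R''=f'(R)$. The same computation proves the converse. ∎

For kinks avoiding the origin, this extends the description and the energy sum rules of [2] to every $N$.

Call a pair of distinct zeroes $(z_-,z_+)$ *elementary* if $d(z_-,z)+d(z,z_+)>M$ for every other zero $z$. This is the strict triangle inequality familiar from the theory of heteroclinic connections [20]. For $N=2$ it says that the two zeroes are consecutive.

For a curve $\Omega$, let $m_-(s)$ and $m_+(s)$ be the contributions of $(-\infty,s]$ and $[s,\infty)$ to $V_g[\Omega]$.

**Proposition 2.** *Let $(z_-,z_+)$ be elementary. There are $\delta_0,\kappa,C>0$ with the following property. Suppose that $\Omega$ joins $z_-$ to $z_+$, that $\delta=V_g[\Omega]-M\le\delta_0$, and that $m_+(s_0)=M/2$. Then $\big\||\Omega'|-\sqrt{2g}\big\|_2^2\le2\delta$, and*
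$$
\operatorname{dist}(\Omega(s),z_\pm)^2+m_\pm(s)\le C\left(e^{-\kappa|s-s_0|}+\delta\right)\qquad\text{for }\pm(s-s_0)\ge0.
$$

*Proof.* The first claim follows by completing the square in $V_g$.

We have $m_\pm\ge d(\Omega,z_\pm)$ and $m_-+m_+=M+\delta$. The triangle inequality then gives $m_\pm\le d(\Omega,z_\pm)+\delta$. Moreover, $\Omega$ lies in the compact set where $d(z_-,\cdot)+d(\cdot,z_+)\le M+\delta_0$. For small $\delta_0\le M/4$, this set contains no zeroes other than $z_\pm$.

If $\pm(s-s_0)\ge0$, then $d(\Omega,z_\pm)\le m_\pm\le3M/4$. Hence $\Omega(s)$ lies in a fixed compact set whose only zero is $z_\pm$. On that set $g$, $d(\cdot,z_\pm)$ and $\operatorname{dist}(\cdot,z_\pm)^2$ are comparable, by non-degeneracy. Therefore
$$
m_\pm\le Cg(\Omega)+\delta\le\mp C m_\pm'+\delta,
$$
and integration from $s_0$ finishes the proof. ∎

## 3 Solitary waves below the threshold

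**Theorem 1.** *Every configuration satisfies, at every point,*
$$
E_*-E\le2F(R)\le E_*+E. \tag{6}
$$
*Consequently, every solution with $E<E_*$ exists for all time and stays in its sector.*

*Proof.* By (5) and Bogomolny's inequality on each side of $x$,
$$
E\ge M+|F(a_-)-F(R(x))|+|F(a_+)-F(R(x))|.
$$
This gives (6). If $E<E_*$, then $R$ stays in a compact subset of $(0,\infty)$, and the local theory can be iterated with a fixed time step. ∎

Now let $N=2$. By Proposition 1, a sector contains static solutions exactly when the $a_\pm$ are equal or consecutive and the $z_\pm$ are equal or consecutive. These solutions all have energy $E_0$. They form a family $\mathcal K$ with at most two parameters, the positions of the radial and angular lumps. The next estimate is uniform in the distance between the lumps.

**Theorem 2.** *Let $N=2$ and $\mathcal K\neq\emptyset$. There are $C,\eta_0>0$ such that every solution with $E\le E_0+\eta^2$, $0<\eta\le\eta_0$, satisfies*
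$$
\inf_{K\in\mathcal K}\|\phi(t)-K\|_{H^1}+\|\phi_t(t)\|_2\le C\eta\qquad\text{for all }t\in\mathbb R.
$$

Kinks are critical points of the energy. The hypothesis therefore holds for all data within a small multiple of $\eta$, in $H^1\times L^2$, of any member of $\mathcal K$.

*Proof.* We first recall the one-field estimate, in the spirit of [9]. Let $h$ be $f$ or $g$. Let $u$ join consecutive zeroes $\alpha_-<\alpha_+$ of $h$, with $V_h[u]$ exceeding its minimum by a small $\delta$.

Put $q=\sqrt{2h}$ between these zeroes and $q=-\sqrt{2h}$ outside. Then $q$ is smooth near $[\alpha_-,\alpha_+]$ and $\pm q'(\alpha_\pm)<0$. Completing the square gives $u'=q(u)+\beta$ with $\|\beta\|_2^2=2\delta$.

Choose $y$ with $u(y)=(\alpha_-+\alpha_+)/2$, and let $\Phi$ solve $\Phi'=q(\Phi)$ with $\Phi(y)=u(y)$. The difference $w=u-\Phi$ solves $w'=\mu w+\beta$. As long as $|w|$ is small, $\mu$ is bounded, and $\operatorname{sign}(s-y)\mu\le-\kappa$ outside a fixed neighbourhood of $y$. Hence
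$$
|w(s)|\le C\left|\int_y^se^{-\kappa|s-s'|}|\beta(s')|\,ds'\right|.
$$
This keeps $|w|\le C\sqrt\delta$ on the whole line, and it gives
$$
\|u-\Phi\|_{H^1}\le C\sqrt\delta. \tag{7}
$$
Decreasing kinks are treated by reflection. If $\alpha_-=\alpha_+$, Bogomolny's inequality keeps $u$ near this zero, and (7) holds with constant $\Phi$.

Since $E_*-E_0=2F(\min a_\pm)>0$, Theorem 1 applies for small $\eta_0$. By (5), at each time $\|\phi_t\|_2^2\le2\eta^2$, and both $R$ and $\Omega$ have excess at most $\eta^2$. So there are one-field static solutions $\tilde R$ and $\Phi$ with
$$
\|R-\tilde R\|_{H^1}+\|\theta-\Phi(s(\cdot))\|_{H^1}\le C\eta.
$$
If $\Phi$ is constant we are done.

Otherwise, let $x_0$ be the point where $\Phi(s(x))$ takes its middle value, and set $\tilde s(x)=s(x_0)+\int_{x_0}^x\tilde R^{-2}$. Then $\|s'-\tilde s'\|_2\le C\eta$ and $|s-\tilde s|\le C\eta|x-x_0|^{1/2}$. Between $s(x)$ and $\tilde s(x)$, both $\Phi'$ and $\Phi''$ are $O(e^{-\kappa|x-x_0|})$. Thus $\|\Phi(s)-\Phi(\tilde s)\|_{H^1}\le C\eta$. The field with modulus $\tilde R$ and angle $\Phi(\tilde s)$ belongs to $\mathcal K$ by Proposition 1. ∎

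## 4 Collapsing solitary waves

We return to arbitrary $N\ge2$. A solution *collapses* at $(T,x_*)$ if
$$
\liminf_{t\uparrow T}\int_{|x-x_*|<T-t}|\phi_x|^2\,dx>0.
$$
This is stronger than reaching the origin. A collapsing solution has no continuous extension in $H^1$, whatever meaning is given to (1) at $\phi=0$. We reverse time and construct solutions that emerge from a collapse at $(0,0)$.

A *background* is a Lipschitz, finite-energy solution of
$$
\bar R_{tt}-\bar R_{xx}+f'(\bar R)=0
$$
on $[0,t_0]\times\mathbb R$ that tends to $a_\pm$ as $x\to\pm\infty$, is positive for $t>0$, and satisfies, for some $c>0$,
$$
\bar R(0,0)=0,\qquad|\bar R_t-c|+|\bar R_x|\le Ct\quad\text{for }|x|<t. \tag{8}
$$
In particular, $\bar R=ct+O(t^2)$ in the cone $|x|\le t$.

We compare a solution with the background by means of
$$
r=R-\bar R,\qquad \varepsilon=\tfrac12R^2\left(|\omega_t|^2+|\omega_x|^2\right)+\frac g{R^2}+\tfrac12\left(r_t^2+r_x^2\right),\qquad H=\int\varepsilon\,dx-M\ge0.
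$$

**Theorem 3.** *Let $\bar R$ be a background with energy $\bar E$, and let $(z_-,z_+)$ be elementary. There is a solution on an interval $(0,t_1]$ that equals $\bar Rz_\pm$ for $\pm x\ge t$ and satisfies*
$$
|r|\le Ct^2,\qquad H\le Ct^2,\qquad\int_{|x|\ge y}\varepsilon\,dx\le C\left(e^{-\kappa y/t^2}+t^2\right)\quad(y\ge0).
$$
*Its energy is $\bar E+M$, and $\int_{|x|<t}|\phi_x|^2dx\to M$ as $t\downarrow0$.*

Subsections 4.1–4.5 contain the proof.

### 4.1 Approximating solutions

For small $\tau>0$, take a Lipschitz curve from $z_-$ to $z_+$ with excess at most $\tau^3$, translated so that $s_0=0$. By Proposition 2, its squared distance to $z_\pm$ at $s=\pm\tau^{-1/2}$ is $O(\tau^3)$. Beyond these two points, replace it by geodesic arcs of unit duration followed by the constants $z_\pm$. Call the result $\Omega_\tau$.

At time $t=\tau$ prescribe
$$
R=\bar R,\qquad R_t=\bar R_t,\qquad\omega=\Omega_\tau(s(x)),\qquad\omega_t=0.
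$$
Then $\varepsilon(\tau,\cdot)$ is supported in $|x|<\tau$, where $|x|\le C\tau^2|s|$. Proposition 2 gives
$$
H(\tau)\le\tau^2,\qquad\int|x|\,\varepsilon(\tau,x)\,dx\le C\tau^2. \tag{9}
$$
The solution with these data is Lipschitz. By finite speed of propagation it equals $\bar Rz_\pm$ for $\pm x\ge t\ge\tau$. Thus $r$, $\varepsilon$ and $S$ vanish outside the cone.

Put
$$
k=R^2|\omega_t|^2,\qquad p=-R^2\omega_t\cdot\omega_x-r_tr_x,\qquad n=f'(R)-f'(\bar R).
$$
Then $r_{tt}-r_{xx}=S-n$. Multiply this equation by $r_t$, $r_x$ and $r$, and the angular equation in (4) by $\omega_t$ and $\omega_x$. The results combine into
$$
\varepsilon_t+p_x=-S\bar R_t-nr_t, \tag{10}
$$
$$
p_t+\left(k-\tfrac12RS+\tfrac12r_t^2+\tfrac12r_x^2\right)_x=S\bar R_x+nr_x, \tag{11}
$$
$$
(rr_t)_t-(rr_x)_x=r_t^2-r_x^2+r(S-n). \tag{12}
$$

We argue by continuity. Assume that
$$
H(t)\le At^2 \tag{13}
$$
on an interval $[\tau,t_2]\subset[\tau,t_1]$. We shall improve this bound, choosing first $A$ large and then $t_1$ small in terms of $A$.

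Constants written $C$ and $\kappa$ do not depend on $A$, while $C_A$ may. None of them depends on $\tau$.

Since $r$ is supported in the cone, $|r|\le C\sqrt{tH}\le C_At^{3/2}$. Hence $ct/2\le R\le2ct$ in the cone, and $|n|\le C|r|$. In particular, the solution can be continued as long as (13) holds.

### 4.2 Position and width of the lump

At each time, $\Omega$ has excess at most $H$. Let $x_0$ correspond to the point $s_0$ of Proposition 2. It lies in the cone, where $ds/dx$ is comparable to $t^{-2}$. The terms $\frac12(k+r_t^2+r_x^2)$ of $\varepsilon$ have integral at most $H$. Therefore
$$
\int_{|x-x_0|\ge y}\varepsilon\le C\left(e^{-\kappa y/t^2}+H\right),\qquad\int|x-x_0|\,\varepsilon\le C(t^2+tH)\le Ct^2.
$$

To locate $x_0$, let $\mathcal E$ and $\bar{\mathcal E}$ be the full energy densities of $\phi$ and $\bar R$. The two fields have equal total momentum at time $\tau$, and hence at all later times. So $\int x(\mathcal E-\bar{\mathcal E})\,dx$ is constant, and it is $O(\tau^2)$ by (9). Also,
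$$
\|\mathcal E-\bar{\mathcal E}-\varepsilon\|_1=\|\bar R_tr_t+\bar R_xr_x+f(R)-f(\bar R)\|_1\le C\sqrt{tH}. \tag{14}
$$
Thus $|\int x\varepsilon|\le C\tau^2+C_At^{5/2}\le Ct^2$. Since $\int\varepsilon\ge M$, it follows that $|x_0|\le Ct^2$, and so
$$
\int_{|x|\ge y}\varepsilon\le C\left(e^{-\kappa y/t^2}+H\right). \tag{15}
$$

Next define $b\ge0$ by
$$
b^2=k+r_t^2+r_x^2+\left(R|\omega_x|-\sqrt{2g}/R\right)^2.
$$
Proposition 2 gives $\|b\|_2^2\le2H$. Factoring the difference of squares $R^2|\omega_x|^2-2g/R^2$ shows that $|RS|+|p|\le Cb\sqrt\varepsilon$.

Set $\ell=t^{3/2}$. By (15), $\int\min(|x|,\ell)^2\varepsilon\le C(t^4+\ell^2H)\le Ct^4$. The Cauchy–Schwarz inequality now yields
$$
\int_{|x|\ge y}|S|\le\frac{C\sqrt H}t\left(e^{-\kappa y/t^2}+\sqrt H\right),\qquad\int\min(|x|,\ell)\,|p|\le Ct^2\sqrt H. \tag{16}
$$

### 4.3 A pointwise bound on the radial field

We claim that
$$
|r|\le C_At^2. \tag{17}
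$$
By (10), (8) and (16), $|\dot H+c\int S\,dx|\le C_At$. Hence, for $\tau\le t^*\le t$,
$$
\left|\int_\tau^{t^*}\!\!\int S\,dy\,dt'\right|\le C_At^2. \tag{18}
$$

D'Alembert's formula gives
$$
r(t,x)=\tfrac12\iint_\Delta(S-n),\qquad\Delta=\{(t',y):\tau\le t'\le t-|x-y|\}.
$$
The contribution of $n$ is at most $C_At^{7/2}$.

Put $t^*=t-|x|$, and compare $\Delta$ with the possibly empty strip $\tau\le t'\le t^*$. Their symmetric difference lies in the set where $\tau\le t'\le t$ and $|y|\ge|t'-t^*|$. By (16), the integral of $|S|$ over that set is at most
$$
C_A\int_\tau^t\left(e^{-\kappa|t'-t^*|/t^2}+t\right)dt'\le C_At^2.
$$
Together with (18), this proves (17).

### 4.4 The corrected energy

Estimate (16) bounds the term $-c\int S$ in $\dot H$ only by $C\sqrt H/t$, which is too large by a factor $1/t$. We remove this term by two corrections.

*The inner correction.* Fix a smooth even function $0\le\chi_0\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
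$$
\chi=\chi_0(x/\ell),\qquad X=\frac2t\int_0^x\chi\,dy,\qquad\mathcal V=\int\left(Xp+\tfrac12X_xrr_t\right)dx.
$$
The multiplier satisfies
$$
|X|+t|X_t|\le\frac{C\min(|x|,\ell)}t,\qquad0\le X_x\le\frac2t,\qquad|X_{xt}|+|X_{xx}|\le\frac C{t\ell},
$$
and $X_x$ is supported in $|x|\le2\ell$.

We differentiate $\mathcal V$ using (11) and (12). The terms in $r_x^2$ cancel, and $RS-rS=\bar RS$. With (10) we obtain the exact identity
$$
\begin{aligned}
\frac d{dt}(H-\mathcal V)={}&-\int X_x(k+r_t^2)-\int S\left(\bar R_t+X\bar R_x-\tfrac12X_x\bar R\right)-\int X_tp\\
&-\tfrac12\int r\left(X_{xt}r_t-X_{xx}r_x\right)-\int n\left(r_t+Xr_x-\tfrac12X_xr\right).
\end{aligned}
$$
The five terms are estimated as follows.

1. The first is non-positive.
2. In the second, the bracket equals $c(1-\chi)+O(t)$ by (8). The remainder contributes at most $C\sqrt H$, by (16).
3. The third is at most $C\sqrt H$, again by (16).
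4. By (17), the fourth is at most $C_A\,t^2(t\ell)^{-1}\sqrt{\ell H}\le C_At^{5/4}$.
5. By (17), the fifth is at most $C_At^3$.

The same bounds control $\mathcal V$ itself. We conclude that
$$
\frac d{dt}(H-\mathcal V)\le-c\int(1-\chi)S+C\sqrt H+C_At^{5/4},\qquad|\mathcal V|\le Ct\sqrt H+C_At^{11/4}. \tag{19}
$$

*The outer correction.* For $\pm x\ge\ell$, put $\psi=\frac12\operatorname{dist}(\omega,z_\pm)^2$. Since $|x_0|\le Ct^2\le\ell/2$, Proposition 2 and (15)–(16) give
$$
\sup_{|x|\ge\ell}\psi+\int_{|x|\ge\ell}\varepsilon\le C_At^2,\qquad\int_{|x|\ge\ell}|S|\le C_At.
$$

Near $z_\pm$, the Hessian of $\psi$ on the sphere equals the metric up to $O(\psi)$. By non-degeneracy, $\nabla\psi\cdot\nabla g\ge0$ and $|\nabla\psi|\le C\sqrt g$ there. The angular equation in (4) therefore gives
$$
\begin{aligned}
(R^2\psi_t)_t-(R^2\psi_x)_x&=R^2\left[\nabla^2\psi(\omega_t,\omega_t)-\nabla^2\psi(\omega_x,\omega_x)\right]-\frac{\nabla\psi\cdot\nabla g}{R^2}\\
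&\le RS+C\psi\varepsilon.
\end{aligned}
$$
We also have $R^2(|\psi_t|+|\psi_x|)\le Ct^2\varepsilon$.

Define
$$
\zeta=\frac{1-\chi}t\ge0,\qquad\mathcal W=\int\zeta R^2\psi_t\,dx.
$$
Then $|\zeta_t|+|\zeta_x|\le C/(t\ell)$. By (8) and (17), $|\zeta R-c(1-\chi)|\le C_At(1-\chi)$ in the cone. Hence
$$
\dot{\mathcal W}\le\int\zeta RS+C\int_{|x|\ge\ell}\left(\frac t\ell+\frac\psi t\right)\varepsilon\le c\int(1-\chi)S+C_At^{3/2},\qquad|\mathcal W|\le C_At^3. \tag{20}
$$

### 4.5 End of the proof of Theorem 3

Adding (19) and (20) cancels the remaining integral of $S$:
$$
\frac d{dt}(H-\mathcal V+\mathcal W)\le C\sqrt H+C_At^{5/4}.
$$
At time $\tau$ both corrections vanish. Integrating, and using (9) and (13), we find
$$
H(t)\le\left(1+C\sqrt A\right)t^2+C_At^{9/4}.
$$
Choose $A$ so that $1+C\sqrt A\le A/4$, and then $t_1$ so that $C_At_1^{1/4}\le A/4$. This gives $H\le At^2/2$, which improves (13). The solution therefore exists on $[\tau,t_1]$, and it satisfies (13), (15) and (17) uniformly in $\tau$.

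Now let $\tau\to0$. On each strip $[t',t_1]\times\mathbb R$ with $t'>0$, the solutions have bounded energy, their moduli are bounded above and below, and they coincide outside the cone. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges uniformly on every such strip. Since (1) bounds $\phi_{tt}$ in $H^{-1}$, the first derivatives converge weakly in $L^2$ at each time.

The limit satisfies d'Alembert's integral form of (1), so it is a solution. It inherits (13), (15) and (17) by uniform convergence and lower semicontinuity.

By (14), its conserved energy equals $\bar E+M+O(t^{3/2})$ for all small $t$, and hence equals $\bar E+M$. Finally, Proposition 2 gives $\int R^2|\omega_x|^2dx=\|\Omega'\|_2^2=M+O(t)$, while $\int_{|x|<t}R_x^2\,dx=O(t)$. ∎

For $N=2$ the profile is explicit. In the cone, $s=(1+O(t))\,x/(c^2t^2)$. Combining this with (7) and (15), we obtain
$$
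R=ct+O(t^2),\qquad\theta=\Phi\!\left(\frac x{c^2t^2}-y(t)\right)+O(t)\qquad(|x|\le t), \tag{21}
$$
where $\Phi$ is a fixed one-field kink of $g$ and $y(t)$ is bounded.

### 4.6 Sharpness of the threshold

Let $Q$ solve $Q'=\sqrt{2f(Q)}$ with $Q(0)=0$. On $[0,\infty)$ it increases from $0$ to $a_1$.

**Theorem 4.** *In every sector with $z_-\ne z_+$, the infimum of the energies of collapsing solutions is $E_*$. It is attained if $a_-=a_+=a_1$ and $(z_-,z_+)$ is elementary. Conversely, if a solution with $E=E_*$ ceases to exist at a finite time, then $a_-=a_+=a_1$, and $R$ converges uniformly to $Q(|x-x_*|)$ for some $x_*$.*

*Proof.* Theorem 1 gives the lower bound.

*Attainment.* Extend $f$ smoothly to $\mathbb R$, and solve the radial equation without source with the data
$$
\bar R(0,x)=Q(|x|),\qquad\bar R_t(0,x)=0. \tag{22}
$$
For $|x|\ge t$ the solution is the static field $Q(|x|)$. For $|x|<t$, integration along characteristics gives
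$$
\bar R_t\pm\bar R_x=Q'(t\pm x)+O(t)=\sqrt{2f(0)}+O(t).
$$
For small times this is a background with $c=\sqrt{2f(0)}$ and $\bar E=2F(a_1)$. Theorem 3 and time reversal give a collapsing solution of energy $2F(a_1)+M=E_*$.

*General sectors.* Consider the pairs of distinct zeroes $(z,z')$ with $d(z_-,z)+d(z,z')+d(z',z_+)=M$, and choose one that minimizes $d(z,z')$. By minimality it is elementary. Take the solution just constructed for this pair, at a small time $t_2>0$.

Modify its data for $|x|\ge L$, with $L$ large. First cut off $Q$ to the constant $a_1$. Then append, on disjoint intervals, static transitions of nearly minimal energy from $a_1$ to $a_\pm$, from $z$ to $z_-$ and from $z'$ to $z_+$. The new data lie in the required sector. By (5), their energy is as close to $E_*$ as we wish.

The modification does not depend on $t_2$ and is made where $R\ge a_1/2$. For small $t_2$, the local theory and finite speed of propagation show that the new solution exists on $(0,t_2]$ and is unchanged near $x=0$. Its time reverse collapses.

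*The converse.* Bounded energy gives $\|\phi(t)-\phi(t')\|_\infty^2\le C|t-t'|$, so $R$ has a uniform limit $R_T$ at the final time. This limit vanishes at some $x_*$, since otherwise the solution could be continued. By (5) and lower semicontinuity, $V_f[R_T]\le F(a_-)+F(a_+)$. Bogomolny's inequality is thus an equality on both sides of $x_*$, which means that $R_T'=\operatorname{sign}(x-x_*)\sqrt{2f(R_T)}$. Hence $R_T=Q(|x-x_*|)$ and $a_\pm=a_1$. ∎

## 5 The A1 and B1 models

In the A models of [2], $f=(R^2-1)^2$. Thus $F(1)=2\sqrt2/3$, $Q=\tanh\sqrt2x$ and $c=\sqrt2$. In the B models, $f=(R^2-1)^2(R^2-4)^2$. Thus $F(1)=38\sqrt2/15$, $F(2)=4\sqrt2$ and $c=4\sqrt2$.

Models A1 and B1 have $g=\sigma^2\sin^2\theta$ with $\sigma>0$, so consecutive zeroes give $M=2\sqrt2\sigma$. The table lists the kinks that avoid the origin and carry angular charge, in the notation of [2]. Each family is stable by Theorem 2, and its threshold is given by Theorem 4.

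| Model | Kinks | Energy $E_0$ | Threshold $E_*$ | Attained |
|---|---|---|---|---|
| A1 | $K1_1^{AA^*}$ | $M$ | $M+4\sqrt2/3$ | yes |
| B1 | $K1_1^{AA^*}$ | $M$ | $M+76\sqrt2/15$ | yes |
| B1 | $K_2^{AB}(\gamma_1)$ | $M+22\sqrt2/15$ | $M+98\sqrt2/15$ | no |
| B1 | $K_1^{BB^*}$ | $M$ | $M+8\sqrt2$ | no |

Both models also have the kink $K2_1^{AA^*}=\operatorname{sign}(x)\,Q(|x|)\,\vec e_1$, which passes through the origin and has energy $2F(1)$. According to [2], detaching it from the origin costs infinite energy.

Apply Theorem 3 with the background (22) and $z_\pm=\pm\vec e_1$. For every $t>0$, the solution avoids the origin and lies in the sector of $K1_1^{AA^*}$. As $t\downarrow0$ it converges uniformly to $K2_1^{AA^*}$. The field equation itself therefore joins the two classes in finite time, at the energy
$$
E_*=E[K1_1^{AA^*}]+E[K2_1^{AA^*}].
$$

No smaller energy suffices. By (6), a field joining $-\vec e_1$ to $\vec e_1$ with $E\le E_*-\eta$ either vanishes somewhere or satisfies $2F(\min R)\ge\eta$. A family that is continuous in the uniform norm cannot cross this gap.

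The cost of detaching $K2_1^{AA^*}$ is thus exactly $2\sqrt2\sigma$. The convergence above fails in $H^1$, which explains why an analysis of small fluctuations does not detect this process.

## 6 The A2 and B2 models

Here $g=\sigma^2\sin^2(\theta/2)$, and one turn around the origin has $M=4\sqrt2\sigma$. With this value of $M$, the rows of the table apply in turn to the kink $K_1^{AA}$ of A2 and to the kinks $K_1^{AA}$, $K_2^{AB}(\gamma_1)$ and $K_1^{BB}$ of B2. Theorem 2 proves, at the nonlinear level, the stability that [2] inferred from the winding number. Theorem 4 gives the exact energy at which this protection ends.

Let $\phi_c(t)$, $t>0$, be the solution of Theorem 3 with background (22) and winding number one. For $|x|\ge t$ it equals the static field $Q(|x|)\vec e_1$. The collapsing solution $\phi_c(-t)$, $t<0$, can therefore be continued to small $t>0$ in at least three ways:

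- by $\phi_c(t)$, with winding number $1$ and the same energy;
- by the image of $\phi_c(t)$ under $\phi_2\to-\phi_2$, with winding number $-1$ and the same energy;
- by $\bar R(t,x)\vec e_1$, with winding number $0$ and energy lower by $4\sqrt2\sigma$.

Each resulting field is continuous, vanishes only at the event $(0,0)$, and solves (1) everywhere else. At energy $E_*$, the field equation away from the origin thus no longer determines the winding number, even when conservation of energy is imposed.

Our collapsing solutions belong to the energy space. We have not shown that collapse occurs for smooth data or for an open set of data. The Cauchy problem for fields that pass through the origin on a whole time interval also remains open, and with it the nonlinear stability of the kinks pinned there.

## References

1. R. Rajaraman, *Solitons and Instantons*, North-Holland, 1987.
2. A. Alonso Izquierdo and J. Mateos Guilarte, *One-dimensional solitary waves in singular deformations of SO(2) invariant two-component scalar field theory models*, Nonlinearity **20** (2007) 2691–2719; arXiv:nlin/0611030.
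3. A. Alonso-Izquierdo, A. J. Balseyro Sebastian, J. Mateos Guilarte and M. A. González León, *Kinks in massive non-linear $\mathbb S^1\times\mathbb S^1$-Sigma models*, arXiv:2205.12605.
4. A. Alonso-Izquierdo, A. J. Balseyro Sebastian and M. A. González León, *Kinks in composite scalar field theories*, arXiv:2512.23890.
5. A. Alonso-Izquierdo, M. A. González León, A. González-Parra and J. Martín-Vaquero, *BPS and semi-BPS kink families in two-component scalar field theories with fourth-degree polynomial potentials*, arXiv:2603.06086.
6. I. Andrade and M. A. Liao, *Topological solitons of two-field scalar theories in rotationally symmetric backgrounds*, arXiv:2605.14160.
7. D. Bazeia, M. A. Liao and M. A. Marques, *Geometrically constrained kinklike configurations*, arXiv:1908.01085.
8. J. G. F. Campos, F. C. Simas and D. Bazeia, *Kink scattering in the presence of geometric constrictions*, arXiv:2306.08802.
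9. D. B. Henry, J. F. Perez and W. F. Wreszinski, *Stability theory for solitary-wave solutions of scalar field equations*, Comm. Math. Phys. **85** (1982) 351–361.
10. M. Kowalczyk, Y. Martel, C. Muñoz and H. Van Den Bosch, *A sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field models*, Ann. PDE **7** (2021).
11. G. Chen, Y. Li and Z. Yang, *Asymptotic stability of moving kinks with an internal mode*, arXiv:2611.13279.
12. J. Krieger, W. Schlag and D. Tataru, *Renormalization and blow up for charge one equivariant critical wave maps*, Invent. Math. **171** (2008) 543–615.
13. P. Raphaël and I. Rodnianski, *Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang–Mills problems*, Publ. Math. IHÉS **115** (2012) 1–122.
14. C. Rodriguez, *Threshold dynamics for corotational wave maps*, arXiv:1809.01745.
15. J. Jendrej, A. Lawrie and C. Rodriguez, *Dynamics of bubbling wave maps with prescribed radiation*, arXiv:1908.08512.
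16. F. Merle, *Construction of solutions with exactly k blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. **129** (1990) 223–240.
17. P. Raphaël and J. Szeftel, *Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS*, J. Amer. Math. Soc. **24** (2011) 471–546.
18. J. Jendrej, *Construction of two-bubble solutions for energy-critical wave equations*, arXiv:1602.06524.
19. E. B. Bogomol'nyi, *The stability of classical solutions*, Sov. J. Nucl. Phys. **24** (1976) 449–454.
20. A. Monteil and F. Santambrogio, *Metric methods for heteroclinic connections*, Math. Methods Appl. Sci. **41** (2018).
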